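\documentclass{amsart}
\usepackage[top=3cm,left=3.1cm,right=3.1cm,bottom=2.1cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem*{thm3}{Theorem}
\newtheorem{thm2}{Theorem}
\newtheorem{cor2}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\alb}{\mathrm{alb}}

\begin{document}

\title{On multiplicative decompositions for Hilbert schemes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth projective surface and let $n\geq 2$. We prove that the
Hilbert scheme $S^{[n]}$ has a multiplicative Chow--K\"unneth decomposition if
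and only if $S$ has one for which its canonical class has grade zero. The
condition on the canonical class is automatic for regular surfaces. We show by
an example that it cannot be dropped in general.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is a subfield of $\C$, and varieties are defined over $k$ and
geometrically connected unless stated otherwise. Chow groups and Chow motives
have rational coefficients, and $\HH^*(-,\Q)$ denotes Betti cohomology. Since
$\CH^*(X)\to\CH^*(X_\C)$ is injective, identities between cycles may be checked
over $\C$. \medskip

A \emph{multiplicative Chow--K\"unneth decomposition}, or \emph{MCK
decomposition}, of a smooth projective variety $X$ of dimension $d$ is a
splitting of its Chow motive
$$\h(X)=\bigoplus_{i=0}^{2d}\h^i(X)$$
such that $\HH^*(\h^i(X),\Q)=\HH^i(X,\Q)$ and such that the multiplication maps
$\h^i(X)\otimes\h^j(X)$ to $\h^{i+j}(X)$. The Chow ring is then bigraded by the
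groups $\CH^i(X)_s:=\CH^i(\h^{2i-s}(X))$, whose elements are said to have
\emph{grade} $s$. Shen and Vial \cite{sv} introduced this notion on the model of
abelian varieties \cite{dm} and K3 surfaces \cite{bv}. Our starting point is the
following result.

\begin{thm3}[Vial \cite{vial}]
If $S$ is a K3 surface or an abelian surface, then every Hilbert scheme of points
$S^{[n]}$ has an MCK decomposition for which its Chern classes have grade zero.
\end{thm3}

Negu\c{t}, Oberdieck and Yin \cite{noy} gave another proof for K3 surfaces, and
Fu, Tian and Vial \cite{ftv} treated generalized Kummer varieties. For other
surfaces, one has the theorem of Shen and Vial \cite{sv,sv2} (see also
\cite[Proposition 2.9]{flv}): if $X$ has an MCK decomposition for which its Chern
classes have grade zero, then so do $X^{[2]}$ and $X^{[3]}$. For a surface, this
raises three questions. Does the same hold for all $n$? Is the hypothesis on the
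Chern classes needed? Can $S^{[n]}$ have an MCK decomposition when $S$ has none?
We answer all three.

\begin{thm2}\label{thm main}
Let $S$ be a smooth projective surface. The following are equivalent.
\begin{enumerate}[(i)]
\item For some $n\geq 2$, the Hilbert scheme $S^{[n]}$ has an MCK decomposition.
\item The surface $S$ has an MCK decomposition such that $K_S\in\CH^1(S)_0$.
\item For every $n\geq 1$, the Hilbert scheme $S^{[n]}$ has an MCK decomposition
such that $c_i(S^{[n]})\in\CH^i(S^{[n]})_0$ for all $i$.
\end{enumerate}
\end{thm2}

The decomposition in \emph{(i)} is arbitrary. It need not be compatible with the
Hilbert--Chow morphism, and we assume neither Murre's conjectures nor the
finite-dimensionality of $\h(S)$. If $\HH^1(S,\Q)=0$, then $\CH^1(S)$ injects
into cohomology, so that every divisor has grade zero. Hence we obtain

\begin{cor2}\label{cor main}
Assume that $S$ is regular or that $K_S$ is torsion, and let $n\geq1$. Then
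$S^{[n]}$ has an MCK decomposition if and only if $S$ has one.
\end{cor2}

One might expect this corollary to hold for all surfaces. It does not.

\begin{thm2}\label{thm example}
There is a complex elliptic surface $S$ that has an MCK decomposition, but none
for which $K_S$ has grade zero. No Hilbert scheme $S^{[n]}$ with $n\geq2$ of this
surface has an MCK decomposition.
\end{thm2}

In particular, the hypothesis on the Chern classes cannot be removed from the
theorem of Shen and Vial. \medskip

The implication \emph{(ii)} $\Rightarrow$ \emph{(iii)} follows the plan of
\cite{vial}: the decomposition of de Cataldo and Migliorini \cite{dCM} reduces it
to a statement about cycles on powers of $S$. In \cite{vial} these cycles are
described by means of \cite[Proposition 5.6]{voisin diag}. That proposition rests
on a statement about universally defined cycles whose proof was postponed (compare
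\cite[Conjecture 1.8]{voisin univ}). We therefore derive what we need from the
formulas of Ellingsrud, G\"ottsche and Lehn \cite{egl}, Maulik and Negu\c{t}
\cite{mn}, and Negu\c{t} \cite{negut}.

The heart of the paper is the implication \emph{(i)} $\Rightarrow$ \emph{(ii)}.
As in \cite{noy}, we express multiplicativity by saying that the grading operator
is a derivation of the motive. A system of projectors does not pass to a direct
summand that it fails to preserve. A derivation does, provided that the summand
is a module in a suitable sense. We apply this to the summand of $\h(S^{[n]})$
given by the subschemes supported at one point. The same idea gives a general
descent theorem. Unlike the descent results of \cite{sv2}, it requires no
compatibility between the morphism and the given decomposition.

\begin{thm2}\label{thm descent}
Let $f:Y\to X$ be a surjective morphism of smooth projective varieties, and assume
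that $\h(X)$ is finite-dimensional in the sense of Kimura \cite{kimura}. If $Y$
has an MCK decomposition, then $X$ has one. It can be chosen so that a cycle
$\gamma$ on $X$ has grade zero whenever $f^*\gamma$ has grade zero.
\end{thm2}

Theorem \ref{thm descent} is proved in Section 2 and Theorem \ref{thm main} in
Section 3. Section 4 contains the proof of Theorem \ref{thm example} and some
applications, including to surfaces of general type. We obtain no new case of the
conjecture of Shen and Vial that all hyperK\"ahler varieties have an MCK
decomposition.

\subsection*{Notations}
The functor $\h$ is contravariant, with
$$\mathrm{Hom}(\h(X)(s),\h(Y)(t))=\CH^{\dim X+t-s}(X\times Y)
\quad\mbox{and}\quad \CH^i(X)=\mathrm{Hom}(\mathbf 1(-i),\h(X)).$$
We use the same symbol for a morphism of motives, its Tate twists and its action
on Chow groups. The transpose of $\gamma$ is ${}^t\gamma$. Projections of a
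product to one or two factors are written $pr_r$ and $pr_{s,t}$. The diagonal of
$X$ is $\Delta_X$, and the small diagonal $\Delta_3\subset X^3$ is identified with
the multiplication $\h(X)\otimes\h(X)\to\h(X)$.

\section{Chow--K\"unneth decompositions}

A Chow--K\"unneth decomposition of a smooth projective variety $X$ of dimension
$d$ is given by orthogonal idempotents $\pi_X^0,\ldots,\pi_X^{2d}$ of
$\CH^d(X\times X)$, with sum $\Delta_X$, that lift the K\"unneth projectors. A
decomposition of a surface $S$ induces the $\mathfrak S_m$-equivariant
decomposition
$$\pi^i_{S^m}:=\sum_{i_1+\cdots+i_m=i}\pi_S^{i_1}\otimes\cdots\otimes\pi_S^{i_m}$$
of $S^m$, which is multiplicative if that of $S$ is.

We also use motives of quotients of smooth projective varieties by finite groups,
and identify $\h(V/G)$ with $\h(V)^G$ by pull-back. Pull-back along an arbitrary
morphism of such quotients is functorial and multiplicative, and satisfies the
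projection formula; see \cite[Examples 8.3.12, 16.1.13 and 17.4.10]{fulton}.

Let $\rho:S^{[n]}\to S^{(n)}=S^n/\mathfrak S_n$ be the Hilbert--Chow morphism. For
a partition $\lambda=(\lambda_1,\ldots,\lambda_l)$ of $n$, of length
$l=l(\lambda)$, the reduced subscheme
$$\Gamma_\lambda:=\{(x_1,\ldots,x_l,\xi):
\rho(\xi)=\lambda_1x_1+\cdots+\lambda_lx_l\}\subset S^l\times S^{[n]}$$
is irreducible of dimension $n+l$. It is invariant under the group
$\mathfrak S_\lambda\subset\mathfrak S_l$ that permutes equal parts of $\lambda$.
Put $S^{(\lambda)}:=S^l/\mathfrak S_\lambda$.

\begin{thm}[de Cataldo and Migliorini \cite{dCM}]\label{thm dcm}
For every smooth projective surface $S$, the morphism
$$\sum_\lambda\Gamma_\lambda\ :\
\bigoplus_\lambda\h(S^{(\lambda)})(l(\lambda)-n)\longrightarrow\h(S^{[n]})$$
is an isomorphism. The components of its inverse are
$\frac1{m_\lambda}{}^t\Gamma_\lambda$, where the $m_\lambda$ are non-zero rational
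numbers.
\end{thm}

The summand indexed by $(1,\ldots,1)$ is the image of $\rho^*$, because
$\Gamma_{(1,\ldots,1)}$ is the inverse image of the graph of $\rho$. By the
theorem, a Chow--K\"unneth decomposition of $S$ induces one of $S^{[n]}$, namely
\begin{equation}\label{eq CKhilb}
\pi^i_{S^{[n]}}:=\sum_\lambda\frac1{m_\lambda}\,\Gamma_\lambda\circ
\pi^{i-2n+2l(\lambda)}_{S^{l(\lambda)}}\circ{}^t\Gamma_\lambda .
\end{equation}

Recall from \cite{kimura} that motives of curves are finite-dimensional, and that
a homologically trivial endomorphism of a finite-dimensional motive is nilpotent.
The next lemma, a standard argument in the style of Bloch and Srinivas, will be
our substitute for the finite-dimensionality of $\h(S)$.

\begin{lem}\label{lem nil}
Let $\varphi$ be a homologically trivial endomorphism of $\h(S)$. Assume that
$\varphi$ factors through a finite direct sum of motives $\h(V)(-j)$, with $V$
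smooth projective and $j\geq1$. Then $\varphi$ is nilpotent.
\end{lem}

\begin{proof}
A morphism $\h(V)(-j)\to\h(S)$ is a cycle of dimension $2-j\leq1$ on $V\times S$,
so it is supported over a curve in $S$. There is therefore a smooth projective
curve $C$, possibly disconnected, with a morphism to $S$, such that
$\varphi=\beta\circ\alpha$, where $\beta:\h(C)(-1)\to\h(S)$ is the push-forward.
The endomorphism $(\alpha\circ\beta)^2=\alpha\circ\varphi\circ\beta$ of
$\h(C)(-1)$ is homologically trivial, hence nilpotent. It follows that
$\beta\circ\alpha$ is nilpotent.
\end{proof}

\section{Multiplicative Chow--K\"unneth decompositions and derivations}

Let $X$ be a smooth projective variety of dimension $d$. An \emph{Euler
derivation} of $X$ is an endomorphism $D$ of $\h(X)$ that acts on $\HH^i(X,\Q)$ as
multiplication by $i$ for all $i$, and that satisfies the Leibniz rule
\begin{equation}\label{eq leibniz}
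D\circ\Delta_3=\Delta_3\circ(D\otimes\id+\id\otimes D).
\end{equation}
A Chow--K\"unneth decomposition $\{\pi^i_X\}$ is multiplicative exactly when its
\emph{grading operator} $D=\sum_ii\,\pi^i_X$ is an Euler derivation. Indeed,
\eqref{eq leibniz} then says that
$(p-i-j)\,\pi_X^p\circ\Delta_3\circ(\pi_X^i\otimes\pi_X^j)=0$ for all $i,j,p$. In
that case $\CH^j(X)_0$ is the kernel of $D-2j$ on $\CH^j(X)$.

The first assertion below is the analogue of the self-duality of MCK
decompositions \cite[Proposition 2.7]{flv}.

\begin{lem}\label{lem basic}
Let $D$ be an Euler derivation of $X$.
\begin{enumerate}[(i)]
\item $D+{}^tD=2d\,\Delta_X$. Equivalently,
$(D\otimes\id+\id\otimes D)\Delta_X=2d\,\Delta_X$.
\item $Dc_d(X)=2d\,c_d(X)$.
\item If $k=\C$, then $D$ acts as the identity on $\Pic^0(X)_\Q$ and as
multiplication by $2d-1$ on $\Alb(X)_\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The trace $\epsilon:\h(X)\to\mathbf 1(-d)$ spans
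$\mathrm{Hom}(\h(X),\mathbf 1(-d))=\CH^0(X)$. Hence $\epsilon\circ D$ is a
multiple of $\epsilon$, and in cohomology we see that
$\epsilon\circ D=2d\,\epsilon$. Composing \eqref{eq leibniz} with $\epsilon$ gives
(i). The class $c_d(X)$ is the image of $\Delta_X\in\CH^d(X\times X)$ under the
multiplication, so (ii) follows from (i) and \eqref{eq leibniz}. For (iii), the
actions of a correspondence on $\Pic^0(X)_\Q$ and $\Alb(X)_\Q$ are induced by its
actions on $\HH^1(X,\Q)$ and $\HH^{2d-1}(X,\Q)$.
\end{proof}

For an integer $N\geq0$, put $P_N(T):=T(T-1)\cdots(T-N)$.

\begin{prop}\label{prop criterion}
Let $D$ be an Euler derivation of $X$ such that $P_N(D)$ is nilpotent for some
$N$. Then $X$ has an MCK decomposition for which every $\gamma\in\CH^j(X)$ with
$D\gamma=2j\gamma$ has grade zero.
\end{prop}

\begin{proof}
By the Chinese remainder theorem there are unique orthogonal idempotents
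$\pi^i\in\Q[D]$, indexed by the integers and with sum $\Delta_X$, such that
$(D-i)\pi^i$ is nilpotent. They vanish unless $0\leq i\leq N$, and they lift the
K\"unneth projectors. By Lemma \ref{lem basic}(i) we have ${}^t\pi^i=\pi^{2d-i}$,
so that $\pi^i=0$ for $i>2d$.

The endomorphism $D\otimes\id+\id\otimes D-i-j$ is nilpotent on the image of
$\pi^i\otimes\pi^j$. By \eqref{eq leibniz}, a power of $D-i-j$ therefore kills
$\Delta_3\circ(\pi^i\otimes\pi^j)$. For $p\neq i+j$, the endomorphism $D-i-j$ is
invertible on the image of $\pi^p$, whence
$\pi^p\circ\Delta_3\circ(\pi^i\otimes\pi^j)=0$. In the same way,
$D\gamma=2j\gamma$ implies $\pi^p\gamma=0$ for $p\neq2j$.
\end{proof}

We now show how to transfer Euler derivations from one variety to another.

\begin{prop}\label{prop transfer}
Let $X$ and $Y$ be smooth projective varieties, and let $A$ be a commutative
algebra in the category of Chow motives. Let $u:A\to\h(Y)$ and $v:A\to\h(X)$ be
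morphisms of algebras, and assume that $v$ has a section as a morphism of motives.
Let
$$\iota:\h(X)(-c)\to\h(Y)\quad\mbox{and}\quad\kappa:\h(Y)\to\h(X)(-c)$$
be morphisms of $A$-modules with $\kappa\circ\iota=\id$. Put
$z:=\iota(1)\in\CH^c(Y)$, and let $r:\h(Y)\to\h(X)$ be multiplication by $z$
followed by $\kappa$. If $D$ is an Euler derivation of $Y$, then
$$D_X:=\kappa\circ D\circ\iota-2c$$
is an Euler derivation of $X$. Moreover,
\begin{equation}\label{eq transfer}
r\circ u=v\quad\mbox{and}\quad r\circ D\circ u=D_X\circ v.
\end{equation}
\end{prop}

\begin{proof}
We write identities between morphisms by means of elements: $a$ and $b$ stand for
morphisms from arbitrary motives to $A$, and $y$ for a morphism to $\h(Y)$. By
$A$-linearity,
$$\iota(v(a))=u(a)\cdot z\quad\mbox{and}\quad r(u(a)\cdot y)=v(a)\cdot r(y).$$
Since $r(1)=\kappa(\iota(1))=1$, we get $r\circ u=v$. The Leibniz rule gives
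$$\kappa D\iota(v(a))=\kappa\big(Du(a)\cdot z\big)+\kappa\big(u(a)\cdot Dz\big)
=r(Du(a))+v(a)\cdot\kappa(Dz).$$
The class $\kappa(Dz)$ lies in $\CH^0(X)=\Q$. It can be computed in cohomology,
and equals $2c$. This proves \eqref{eq transfer}. It follows that
$$D_X\big(v(a)\cdot v(b)\big)=r\big(Du(a)\cdot u(b)+u(a)\cdot Du(b)\big)
=D_Xv(a)\cdot v(b)+v(a)\cdot D_Xv(b).$$
Taking for $a$ and $b$ a section of $v$, we find that $D_X$ satisfies
\eqref{eq leibniz}. Finally, $\iota$ maps $\HH^i(X,\Q)$ to $\HH^{i+2c}(Y,\Q)$, so
that $D_X$ acts on $\HH^i(X,\Q)$ as multiplication by $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm descent}]
Choose $\eta\in\CH^{\dim Y-\dim X}(Y)$ with $f_*\eta=1$; a rational multiple of a
power of an ample class will do. Let $D$ be the grading operator of $Y$. We apply
Proposition \ref{prop transfer} with
$$A=\h(X),\quad v=\id,\quad c=0,\quad u=\iota=f^*,\quad\kappa=f_*(\eta\cdot-).$$
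It gives an Euler derivation $D_X=\kappa\circ D\circ f^*$ of $X$. The endomorphism
$P_{2\dim X}(D_X)$ is homologically trivial, hence nilpotent. If
$\gamma\in\CH^j(X)$ satisfies $Df^*\gamma=2jf^*\gamma$, then $D_X\gamma=2j\gamma$.
We conclude by Proposition \ref{prop criterion}.
\end{proof}

\section{Proof of Theorem \ref{thm main}}

The implication (iii) $\Rightarrow$ (i) is trivial. We prove (ii) $\Rightarrow$
(iii) in \S\ref{sec up}, and (i) $\Rightarrow$ (ii) in \S\S\ref{sec down} and
\ref{sec K}.

\subsection{From the surface to its Hilbert schemes}\label{sec up}
Let $\RR(S^m)\subset\CH^*(S^m)$ be the $\Q$-subalgebra generated by the classes
$pr_r^*K_S$, $pr_r^*c_2(S)$ and $pr_{s,t}^*\Delta_S$. Push-forward along the
projection $S^{m+1}\to S^m$ maps $\RR(S^{m+1})$ to $\RR(S^m)$. Indeed, consider a
monomial in the generators. If it contains a factor $pr_{s,m+1}^*\Delta_S$, its
push-forward is obtained by deleting that factor and replacing the index $m+1$ by
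$s$ elsewhere, with $pr_{s,s}^*\Delta_S$ read as $pr_s^*c_2(S)$. Otherwise it is
the exterior product of an element of $\RR(S^m)$ and a class on $S$.

The following is a form of Voisin's \cite[Proposition 5.6]{voisin diag}. Step 1 of
the proof is the argument of \cite{negut}, in which we keep track of the
coefficients. Step 2 is the induction of \cite{egl}, which was applied to Chow
rings in \cite{voisin2}.

\begin{prop}\label{prop taut}
Let $S$ be a smooth projective complex surface. Let $\lambda^1,\ldots,\lambda^t$
be partitions of $n$ whose lengths add up to $m$, and let $P$ be a polynomial in
the Chern classes of $S^{[n]}$. Pull $P$ and the $\Gamma_{\lambda^i}$ back to
$S^{[n]}\times S^m$, using disjoint sets of factors of $S^m$. Then the
push-forward of $P\cdot\Gamma_{\lambda^1}\cdots\Gamma_{\lambda^t}$ to $S^m$ lies
in $\RR(S^m)$.
\end{prop}

\begin{proof}
Let $\mathcal I_j$ be the universal ideal sheaf on $S^{[j]}\times S$. Let
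$\RR(S^{[j]}\times S^m)$ be the algebra generated by $\RR(S^m)$ and by the Chern
classes of the $m$ pull-backs of $\mathcal I_j$.

Let $N_j$ be the smooth variety of pairs of ideals $I\supset I'$ of colengths $j$
and $j+1$. It has morphisms $p_-$, $p_+$ and $p_S$ to $S^{[j]}$, $S^{[j+1]}$ and
$S$, which record $I$, $I'$ and the support of $I/I'$. It also carries the line
bundle $\mathcal L$ with fibre $I/I'$, and we put $\ell:=c_1(\mathcal L)$. For
$j\geq1$, let $N'_j$ be the smooth variety of flags of ideals of colengths
$j-1,j,j+1$ whose two successive quotients have the same support. Its projections
$\phi_-:N'_j\to N_{j-1}$ and $\phi_+:N'_j\to N_j$ satisfy
$(p_+,p_S)\circ\phi_-=(p_-,p_S)\circ\phi_+$.

We use the following known formulas, in which sheaves stand for their classes in
K-theory and $a\geq0$:
\begin{align}
(p_+\times\id)^*\mathcal I_{j+1}&=(p_-\times\id)^*\mathcal I_j
-\mathcal L\otimes(p_S\times\id)^*\mathcal O_{\Delta_S}
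\quad\mbox{on }N_j\times S,\label{eq f1}\\
(p_-,p_S)_*\ell^a&=(-1)^ac_a(-\mathcal I_j),\label{eq f2}\\
(p_+,p_S)_*\ell^a&=(-1)^ac_{a+2}(\mathcal I_{j+1}\otimes\omega_S^{-1}),
\label{eq f3}\\
\phi_{+*}\phi_-^*\ell^a&=(-1)^ac_{a+1}\big(((p_-,p_S)^*\mathcal I_j-\mathcal L)
\otimes p_S^*\omega_S^{-1}\big).\label{eq f4}
\end{align}
For the first two see \cite[\S\S1--2]{egl}, and for the last two see
\cite[\S2]{negut}. Let $\mathfrak q_e$ be Nakajima's correspondence from $S^{[j]}$
to $S^{[j+e]}\times S$, given by the triples $(I,I',x)$ with $I\supset I'$ and
$I/I'$ supported at $x$. By \cite{mn} (see also \cite[\S2]{negut}),
\begin{equation}\label{eq f5}
\mathfrak q_e=(p_+,p_S)_*\circ(\phi_{+*}\phi_-^*)^{e-1}\circ p_-^*.
\end{equation}

Let $\RR(N_j\times S^m)$ be the algebra generated by $\ell$ and by the pull-back
of $\RR(S^{[j]}\times S^{m+1})$ along $(p_-,p_S)\times\id$. The class
$\mathrm{ch}(\mathcal O_{\Delta_S})=\Delta_S\cdot pr_1^*\mathrm{td}(S)^{-1}$ lies
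in $\RR(S^2)$, and its restriction to the diagonal lies in $\RR(S)$. By
\eqref{eq f1}, the algebra $\RR(N_j\times S^m)$ is therefore also generated by
$\ell$ and by the pull-back of $\RR(S^{[j+1]}\times S^{m+1})$ along
$(p_+,p_S)\times\id$. \smallskip

\emph{Step 1: $\Gamma_\lambda$ lies in $\RR(S^{[n]}\times S^{l(\lambda)})$.} The
second description of $\RR(N_{j-1}\times S^m)$, the projection formula and
\eqref{eq f4} show that $\phi_{+*}\phi_-^*$ maps $\RR(N_{j-1}\times S^m)$ to
$\RR(N_j\times S^m)$. Likewise, by \eqref{eq f3}, $(p_+,p_S)_*$ maps
$\RR(N_j\times S^m)$ to $\RR(S^{[j+1]}\times S^{m+1})$. By \eqref{eq f5},
$\mathfrak q_e$ thus maps $\RR(S^{[j]}\times S^m)$ to
$\RR(S^{[j+e]}\times S^{m+1})$. Now start from $1\in\CH^0(S^{[0]})$. The cycle
$\mathfrak q_{\lambda_1}\cdots\mathfrak q_{\lambda_l}(1)$ has dimension $n+l$ and
is supported on $\Gamma_\lambda$. It has multiplicity one where the points $x_i$
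are distinct, so it equals $\Gamma_\lambda$. \smallskip

\emph{Step 2: push-forward maps $\RR(S^{[n]}\times S^m)$ to $\RR(S^m)$.} We use
induction on $n$, for all $m$ at once; the case $n=0$ is trivial. Let
$\gamma\in\RR(S^{[n]}\times S^m)$. The morphism $p_+:N_{n-1}\to S^{[n]}$ is
generically finite of degree $n$. Hence $\gamma$ has the same push-forward to
$S^m$ as $\frac1n(p_-,p_S)_*p_+^*\gamma$. By \eqref{eq f2}, this class lies in
$\RR(S^{[n-1]}\times S^{m+1})$. By induction it pushes forward into
$\RR(S^{m+1})$, and hence into $\RR(S^m)$. \smallskip

Finally, the class of the tangent bundle of $S^{[n]}$ in K-theory is
$\chi(\mathcal O_S)-pr_{1!}(\mathcal I_n^\vee\otimes\mathcal I_n)$; see
\cite[\S2]{egl}. By Grothendieck--Riemann--Roch, $P$ is thus a sum of
push-forwards of elements of the algebras $\RR(S^{[n]}\times S^{m'})$, $m'\geq0$.
The proposition now follows from Steps 1 and 2.
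\end{proof}

Assume now that $S$ has an MCK decomposition with $K_S\in\CH^1(S)_0$. We show that
\eqref{eq CKhilb} has the properties stated in (iii), which we may do over $\C$.
Let $D_m$ be the grading operator of $S^m$. The cycles of grade zero on the powers
of $S$ are stable under products and under pull-back by projections. By Lemma
\ref{lem basic} they include $\Delta_S$ and $c_2(S)$. Therefore
$$\RR(S^m)\subset\CH^*(S^m)_0 .$$

Let $\gamma:\h(S^a)(s)\to\h(S^b)(t)$ be given by a cycle of grade zero on
$S^{a+b}$. This means that
$\gamma\circ{}^tD_a+D_b\circ\gamma=2(2a+t-s)\gamma$. Since ${}^tD_a=4a-D_a$, it can
be rewritten as
\begin{equation}\label{eq graded}
(D_b-2t)\circ\gamma=\gamma\circ(D_a-2s).
\end{equation}
The grading operator $D$ of \eqref{eq CKhilb} acts on the summand
$\h(S^{(\lambda)})(l-n)$ as $D_l-2(l-n)$. The components of the multiplication of
$\h(S^{[n]})$ with respect to Theorem \ref{thm dcm} are the morphisms
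$$\tfrac1{m_\nu}\,{}^t\Gamma_\nu\circ\Delta_3\circ
(\Gamma_\lambda\otimes\Gamma_\mu).$$
Up to a scalar, such a morphism is given by the push-forward of
$\Gamma_\lambda\cdot\Gamma_\mu\cdot\Gamma_\nu$, which has grade zero by
Proposition \ref{prop taut}. By \eqref{eq graded}, $D$ satisfies
\eqref{eq leibniz}, so that \eqref{eq CKhilb} is multiplicative. By Proposition
\ref{prop taut} again, the cycles
${}^t\Gamma_\lambda(c_i(S^{[n]}))\in\CH^{i+l-n}(S^l)$ have grade zero. Hence
$Dc_i(S^{[n]})=2i\,c_i(S^{[n]})$, and (iii) is proved.

\subsection{From one Hilbert scheme to the surface}\label{sec down}
Fix $n\geq2$ and an arbitrary MCK decomposition of $Y:=S^{[n]}$. Its grading
operator $D$ is an Euler derivation with $P_{4n}(D)=0$.

Let $\delta:S\to S^{(n)}$ be the morphism $x\mapsto nx$. Let $Z$ be a resolution
of singularities of $\Gamma_{(n)}\subset S\times Y$, with projections $q:Z\to S$
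and $g:Z\to Y$. We put
$$A:=\h(S^{(n)}),\quad u:=\rho^*,\quad v:=\delta^*,\quad c:=n-1,\quad
\iota:=g_*q^*,\quad\kappa:=\tfrac1{m_{(n)}}\,q_*g^*.$$
These data satisfy the hypotheses of Proposition \ref{prop transfer}. Indeed,
$\frac1n\sum_spr_s^*$ is a section of $v$. The morphisms $\iota$ and $\kappa$ are
$A$-linear by the projection formula, because $\rho\circ g=\delta\circ q$. Since
$\iota=\Gamma_{(n)}$ and $\kappa=\frac1{m_{(n)}}{}^t\Gamma_{(n)}$, Theorem
\ref{thm dcm} gives $\kappa\circ\iota=\id$.

We obtain an Euler derivation $D_S$ of $S$ and a morphism $r:\h(Y)\to\h(S)$. By
\eqref{eq transfer}, $r$ has a section $\sigma$, and the morphism
$$\psi:=D_S\circ r-r\circ D$$
satisfies $\psi\circ\rho^*=0$. By Theorem \ref{thm dcm}, $\psi$ therefore factors
through the sum of the motives $\h(S^{l(\lambda)})(l(\lambda)-n)$ with
$l(\lambda)<n$. For all $j\geq1$ we have
$$D_S^j\circ r-r\circ D^j=\sum_{i=0}^{j-1}D_S^i\circ\psi\circ D^{j-1-i}.$$
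It follows that
$$P_{4n}(D_S)=\big(P_{4n}(D_S)\circ r-r\circ P_{4n}(D)\big)\circ\sigma$$
factors through a finite sum of motives $\h(S^l)(l-n)$ with $l<n$. It is also
homologically trivial, so it is nilpotent by Lemma \ref{lem nil}. By Proposition
\ref{prop criterion}, $D_S$ defines an MCK decomposition of $S$.

For $x\in\CH^1(S)$, put
$$x_\Sigma:=\sum_{s=1}^npr_s^*x\in\CH^1(S^{(n)})\quad\mbox{and}\quad
x_Y:=\rho^*x_\Sigma\in\CH^1(Y).$$
By \eqref{eq transfer} we have $r(x_Y)=nx$ and $r(Dx_Y)=nD_Sx$. Thus, if $x_Y$ has
grade zero, then $D_Sx=2x$ and $x$ has grade zero. The following proposition
therefore completes the proof of Theorem \ref{thm main}.

\subsection{The canonical class}\label{sec K}
We keep the notation of \S\ref{sec down}.

\begin{prop}\label{prop K}
For every MCK decomposition of $Y=S^{[n]}$ with $n\geq2$, the class $(K_S)_Y$ has
grade zero.
\end{prop}

\begin{proof}
We may assume that $k=\C$. The map $x\mapsto x_Y$ identifies $\Pic^0(S)_\Q$ with
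$\Pic^0(Y)_\Q$, because it is induced by a correspondence that is an isomorphism
on $\HH^1$. For $y\in\CH^1(Y)$, the class $Dy-2y$ is homologically trivial. It
therefore equals $\theta(y)_Y$ for a unique $\theta(y)\in\Pic^0(S)_\Q$. By Lemma
\ref{lem basic}(iii),
\begin{equation}\label{eq theta}
y+\theta(y)_Y\in\CH^1(Y)_0 .
\end{equation}
In particular, there is an ample $\Q$-divisor $h$ on $S$ such that $H:=h_Y$ has
grade zero.

Let $\alb:\CH_0(S)\to\Alb(S)_\Q$ be the linear map that is the Albanese map on
cycles of degree zero and that vanishes on $h^2$. By the hard Lefschetz theorem,
\begin{equation}\label{eq HL}
\Pic^0(S)_\Q\longrightarrow\Alb(S)_\Q,\quad x\mapsto\alb(h\cdot x),
\quad\mbox{is injective.}
\end{equation}
We view $\rho_*$ as taking values in $\CH^*(S^n)^{\mathfrak S_n}$, and define
$$\alpha:=\alb\circ pr_{1*}\circ\rho_*\ :\ \CH_0(Y)\longrightarrow\Alb(S)_\Q .$$
Let $E$ be the exceptional divisor of $\rho$. We claim that there are positive
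rational numbers $a$ and $b$ such that, for all $x\in\CH^1(S)$,
\begin{equation}\label{eq alpha}
\alpha(H^{2n-1}\cdot x_Y)=a\,\alb(h\cdot x),\quad
\alpha(H^{2n-1}\cdot E)=0,\quad
\alpha(H^{2n-3}\cdot E^3)=b\,\alb(h\cdot K_S).
\end{equation}

For the first formula, $\rho_*(H^{2n-1}\cdot x_Y)=h_\Sigma^{2n-1}\cdot x_\Sigma$ is
a positive multiple of
$$\sum_spr_s^*(h\cdot x)\cdot\prod_{i\neq s}pr_i^*h^2.$$
Under $pr_{1*}$, the term with $s=1$ gives a positive multiple of $h\cdot x$, and
the others give multiples of $h^2$. The second formula holds because $\rho_*E=0$.

For the third, let $U\subset S^n$ be the open set where at least $n-1$ coordinates
are distinct. Over $U/\mathfrak S_n$, the Hilbert scheme is the quotient by
$\mathfrak S_n$ of the blow-up of $U$ along the diagonals $\Delta_{s,t}$, which
are disjoint in $U$; see \cite[\S6]{beauville}. The divisor $E$ pulls back to
$2\sum_{s<t}E_{s,t}$, where $E_{s,t}$ is the exceptional divisor over
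$\Delta_{s,t}$. The push-forward of $E_{s,t}^3$ to $U$ is
$-c_1(\mathcal N)\cap[\Delta_{s,t}]$, where $\mathcal N\simeq pr_s^*T_S$ is the
normal bundle. Therefore
$$\rho_*E^3=8\sum_{s<t}pr_{s,t}^*\Delta_S\cdot pr_s^*K_S$$
in $\CH_{2n-3}(U)$. The same holds in $\CH_{2n-3}(S^n)$, because the complement of
$U$ has dimension at most $2n-4$. Hence $\rho_*(H^{2n-3}\cdot E^3)$ is a positive
multiple of
$$\sum_{s<t}pr_{s,t}^*\Delta_S\cdot pr_s^*(h\cdot K_S)\cdot
\prod_{i\neq s,t}pr_i^*h^2 .$$
Under $pr_{1*}$, the terms with $s=1$ give positive multiples of $h\cdot K_S$, and
the others give multiples of $h^2$. This proves \eqref{eq alpha}. \smallskip

Next, $\alpha$ vanishes on $\CH^{2n}(Y)_0$. Indeed, this group contains $H^{2n}$,
which has positive degree and is killed by $\alpha$ by \eqref{eq alpha}. It
remains to consider $w\in\CH^{2n}(Y)_0$ of degree zero. We have $Dw=4nw$, whereas
$D$ acts on $\Alb(Y)_\Q$ as multiplication by $4n-1$. So $w$ has trivial image in
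$\Alb(Y)_\Q$. Since $pr_{1*}\circ\rho_*$ is induced by a correspondence, it
follows that $\alpha(w)=0$.

We now apply this vanishing three times, using \eqref{eq theta} and
\eqref{eq alpha}. The cycle $H^{2n-1}\cdot(E+\theta(E)_Y)$ has grade zero, so
$\alb(h\cdot\theta(E))=0$. By \eqref{eq HL}, $\theta(E)=0$, and so $E$ has grade
zero. Then $H^{2n-3}\cdot E^3$ has grade zero, so $\alb(h\cdot K_S)=0$. Finally,
put $x:=\theta((K_S)_Y)$. The cycle $H^{2n-1}\cdot(K_S+x)_Y$ has grade zero, so
$$\alb(h\cdot x)=\alb(h\cdot(K_S+x))=0.$$
By \eqref{eq HL} we get $x=0$, which means that $(K_S)_Y$ has grade zero.
\end{proof}

\section{Examples, and a decomposition theorem for relative Hilbert schemes}

In this section $k=\C$. Let $B$ be a curve of genus $2$, and let $R=b_1+b_2$ be a
reduced divisor on $B$. Let $C\to B$ be a double cover branched along $R$, with
involution $\sigma$. Let $F$ be an elliptic curve, and let $\tau$ be the
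translation by a point of order $2$. The involution $\sigma\times\tau$ has no
fixed point, so
$$S_R:=(C\times F)/\langle\sigma\times\tau\rangle$$
is a smooth projective surface. It has an elliptic fibration $f:S_R\to B$ with
double fibres over $b_1$ and $b_2$.

The map $(b_1,b_2)\mapsto R-K_B$ from $B^2$ to $\Pic^0(B)$ is surjective, so
$R-K_B$ is not torsion for very general $R$. Theorem \ref{thm example} thus
follows from Theorem \ref{thm main} and the next statement.

\begin{prop}\label{prop example}
The surface $S_R$ has an MCK decomposition. It has one for which $K_{S_R}$ has
grade zero if and only if $R-K_B$ is torsion in $\Pic^0(B)$.
\end{prop}

\begin{proof}
Let $F':=F/\langle\tau\rangle$. The natural morphism $p:S_R\to B\times F'$ is a
double cover branched along $R\times F'$, so that
$$K_{S_R}=f^*\big(K_B+\tfrac12R\big)\quad\mbox{in }\CH^1(S_R).$$
The graph of $\tau$ and the diagonal of $F$ are the fibres of the difference map
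$F\times F\to F$ over two torsion points. Hence $\tau$ acts trivially on $\h(F)$,
and
$$p^*:\h(B\times F')=\h(C\times F)^{\langle\sigma,\tau\rangle}\longrightarrow
\h(C\times F)^{\langle\sigma\times\tau\rangle}=\h(S_R)$$
is an isomorphism of algebras. Elliptic and hyperelliptic curves have MCK
decompositions \cite[\S3.1]{flv}. So does $B\times F'$, and therefore so does
$S_R$. For this decomposition, $f^*K_B$ has grade zero by Lemma
\ref{lem basic}(ii). If $R-K_B$ is torsion, then $K_{S_R}=\frac32f^*K_B$ has grade
zero.

Conversely, suppose that $K_{S_R}$ has grade zero for some MCK decomposition. By
Theorem \ref{thm descent}, the curve $B$ has an MCK decomposition for which
$K_B+\frac12R$ has grade zero. By Lemma \ref{lem basic}(ii), $K_B$ also has grade
zero, and hence so does $R-K_B$. The grading operator of $B$ then multiplies
$R-K_B$ by $2$. It also fixes this class, by Lemma \ref{lem basic}(iii). Thus
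$R-K_B=0$ in $\Pic^0(B)_\Q$.
\end{proof}

Here are further cases in which Theorem \ref{thm main} decides the question.
Recall that a curve of genus at least $2$ has an MCK decomposition if and only if
its Gross--Schoen modified diagonal cycle, taken with respect to the normalized
canonical class, vanishes. This holds for hyperelliptic curves and fails for very
general curves of genus at least $3$; see \cite[\S3.1]{flv}.

\begin{cor}\label{cor examples}
Let $n\geq1$.
\begin{enumerate}[(i)]
\item The Hilbert scheme $S^{[n]}$ has an MCK decomposition if $S$ is a Todorov
surface with fundamental invariants $(0,9)$ or $(1,10)$.
\item The same holds if $S$ has a finite \'etale cover by a product of two curves
that have MCK decompositions, for instance if $S$ is bielliptic.
\item If $S$ maps onto a smooth projective curve that has no MCK decomposition,
then $S^{[n]}$ has no MCK decomposition.
\end{enumerate}
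In particular, for curves $C_1$ and $C_2$, the variety $(C_1\times C_2)^{[n]}$ has
an MCK decomposition if and only if both $C_1$ and $C_2$ have one.
\end{cor}

\begin{proof}
The surfaces in (i) are regular and have MCK decompositions by \cite[Theorem
2]{flv}, so Corollary \ref{cor main} applies. In (ii), the motive of $S$ is a
summand of that of the product, so it is finite-dimensional. The class $K_S$ pulls
back to the canonical class of the product, which has grade zero by Lemma
\ref{lem basic}(ii). We conclude by Theorems \ref{thm descent} and
\ref{thm main}. In (iii), an MCK decomposition of $S^{[n]}$ would give one of $S$
by Theorem \ref{thm main}, and then one of the curve by Theorem
\ref{thm descent}.
\end{proof}

More regular surfaces to which Corollary \ref{cor main} applies can be found in
\cite{xu}. Finally, the decomposition theorems of Voisin \cite{voisin k3} and Vial
\cite{vial} extend as follows.

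\begin{cor}
Let $\mathcal S\to T$ be a smooth projective family of surfaces over a smooth
complex variety, and let $f:\mathcal S^{[n]}\to T$ be the relative Hilbert scheme.
Assume that the generic fibre of $\mathcal S\to T$ satisfies condition (ii) of
Theorem \ref{thm main}. Then, over a dense Zariski open subset of $T$, there is an
isomorphism $Rf_*\Q\cong\bigoplus_iR^if_*\Q[-i]$ compatible with cup-product.
\end{cor}

\begin{proof}
The function field of $T$ embeds into $\C$, so the generic fibre of $f$ has an MCK
decomposition by Theorem \ref{thm main}. This is the only input to the
spreading-out argument of \cite[Section 4]{vial}.
\end{proof}

\end{document}
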